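\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}[section]
\newtheorem{question}{Question}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ER}{\mathbb{R}}
\newcommand{\EC}{\mathbb{C}}
\newcommand{\EZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\ddbar}{\partial\overline\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
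\newcommand{\im}{\operatorname{Im}}

\title{Generic Failure of Smoothness\\ for Geodesics in the Space of K\"ahler Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large is the set of K\"ahler potentials that can be reached from a given one by a smooth geodesic? We show that it is nowhere dense on every compact K\"ahler manifold except the Riemann sphere. On the sphere, near the given potential, it contains all Morse functions with two critical points and is nowhere dense among the other Morse functions. This gives a negative answer, on every manifold, to a question of Chen, Feldman and Hu. Non-degeneracy is not assumed: we prove that it holds for every $C^4$ geodesic.
\end{abstract}

\section{Introduction}
Let $(V,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n\geq1$. We give
\[\HH=\{\varphi\in C^\infty(V)\mid\omega_0+\I\ddbar\varphi>0\}\]
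the $C^\infty$ topology. Write $\sS=\{\tau=t+\I\theta\mid 0\leq t\leq1\}$, and let $\Omega_0$ be the pullback of $\omega_0$ to $\sS\times V$. By Semmes \cite{Se} and Donaldson \cite{D1}, the geodesics of Mabuchi's metric \cite{Ma} that start at $0$ are described by the following problem.

\begin{problem}\label{prob}
Given $\varphi\in\HH$, find a function $\Phi$ on $\sS\times V$, independent of $\theta$, with
\[\Omega_0+\I\ddbar\Phi\geq0,\qquad(\Omega_0+\I\ddbar\Phi)^{n+1}=0,\qquad\Phi|_{t=0}=0,\qquad\Phi|_{t=1}=\varphi.\]
\end{problem}

There is a unique solution of class $C^{1,1}$, by Chen \cite{Ch} and Chu--Tosatti--Weinkove \cite{CTW}. We call it the {\bf geodesic to $\varphi$}. It is {\bf non-degenerate} if $\omega_t=\omega_0+\I\ddbar\Phi(t,\cdot)$ is positive for all $t$. As $\omega_0$ is arbitrary, nothing is lost by starting at $0$.

\begin{notation}
$|\cdot|_k$ is the $C^k$ norm. For $k\leq\infty$, $\cR_k$ is the set of $\varphi\in\HH$ whose geodesic belongs to $C^k([0,1]\times V)$. We put
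\[\cZ=\bigcap_{k<\infty}\overline{\cR_k}.\]
This closed set contains $\cR_\infty$.
\end{notation}

Lempert--Vivas \cite{LV} and Darvas--Lempert \cite{DL} found geodesics that are not smooth. Darvas \cite{Da} showed that such geodesics exist on every $V$, and that for $V\not\cong\CP$ the pairs of potentials not joined by a smooth geodesic form a set with non-empty interior. Xiao--Yao \cite{XY} recently constructed degenerate geodesics on every $V$. Short geodesics behave better.

\begin{theorem}[Chen--Feldman--Hu, {\cite[Theorem 1.8]{CFH}}]\label{thm:CFH}
For each integer $k\geq4$ there is $\varepsilon_k>0$ such that, if $|\varphi|_{k+1}<\varepsilon_k$, the geodesic to $\varphi$ is $C^k$ and non-degenerate.
\end{theorem}

Non-degeneracy already follows from smallness of $|\varphi|_2$, by \cite{Hu2}. Smoothness, however, does not follow from smallness.

\begin{theorem}[Hu, \cite{Hu}]\label{thm:Hu}
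On the flat square torus there are real analytic potentials, tending to $0$ in $C^\infty$, whose geodesics are not both smooth and non-degenerate.
\end{theorem}

These potentials are symmetric and satisfy an exact resonance condition, so they could be exceptional. They leave open the following question.

\begin{question}[{\cite[Question 1.1]{CFH}}]\label{qu}
Is there a neighborhood of $0$ in which a generic potential is joined to $0$ by a smooth non-degenerate geodesic?
\end{question}

{\bf\flushleft Main Result:} The answer is negative on every $V$. With one exception, smoothness fails on an open dense subset of the whole of $\HH$.

\begin{theorem}\label{thm:main}
If $V$ is not biholomorphic to $\CP$, then $\cZ$ is nowhere dense in $\HH$. That is, each point of an open dense subset of $\HH$ has a neighborhood in which, for some finite $k$, no potential is joined to $0$ by a $C^k$ geodesic. In particular $\cR_\infty$ is nowhere dense.
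\end{theorem}

The exception is necessary.

\begin{theorem}\label{thm:sphere}
Let $V=\CP$, with any K\"ahler form $\omega_0$. There is $\varepsilon>0$ such that, among the Morse functions with $|\varphi|_5<\varepsilon$,

(1) those with exactly two critical points belong to $\cR_\infty$;

(2) $\cZ$ is nowhere dense in the set of those with more than two critical points.

\noindent Both classes are open and have $0$ in their closure.
\end{theorem}

Degenerate solutions are included in these statements, thanks to the following fact.

\begin{theorem}\label{thm:nondeg}
For $\varphi\in\cR_4$ the geodesic to $\varphi$ is non-degenerate.
\end{theorem}

\begin{remark}
Real analytic functions are dense in $C^\infty(V)$, so Theorem \ref{thm:Hu} extends to every compact K\"ahler manifold. By Theorem \ref{thm:CFH}, the integer $k$ in Theorem \ref{thm:main} cannot be independent of the point. We do not determine its best value, and on $\CP$ we describe $\cR_\infty$ only near $0$.
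\end{remark}

The obstruction comes from hyperbolic orbits of the Hamiltonian flow of the initial velocity. Along such an orbit the Taylor coefficients of $\Phi$ are determined by those of $\varphi$; this is the idea of \cite{Hu}, used here away from resonance. A change of $\varphi$ far from the orbit does not affect these coefficients. It nevertheless reaches the orbit along the unstable manifold, with a size comparable to a fixed power of the distance. A highly differentiable geodesic cannot accommodate both facts. The mechanism resembles van Strien's example of a center manifold that is not $C^\infty$ \cite{vS}.

Section \ref{sec:leaves} studies the leaves of a geodesic and proves Theorem \ref{thm:nondeg}. Section \ref{sec:jets} derives the obstruction. Section \ref{sec:reg} gives regularity estimates in regions where the flow grows slowly. In Section \ref{sec:constr} we produce the hyperbolic orbits and prove Theorems \ref{thm:main} and \ref{thm:sphere}. An ODE computation is left to Appendix \ref{app}.

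\section{Leaves of a Geodesic}\label{sec:leaves}
We use two known properties of Problem \ref{prob}. First, $\Phi$ is the largest $\Omega_0$-plurisubharmonic function whose boundary values do not exceed the data. So $\Phi$ is convex in $t$ and increases with $\varphi$, and two geodesics differ by at most the $C^0$ distance of their endpoints. Second, the $C^{1,1}$ norm of $\Phi$ is bounded locally uniformly in $\varphi\in\HH$ \cite{Ch,Bl,CTW}.

\begin{notation}
A dot denotes $\partial_t$, and $\triangle=\partial_t^2+\partial_\theta^2$. In a chart we write $\omega_0=\I\ddbar\rho$. For a function $\Psi(t,z)$ with $g_\Psi=((\rho+\Psi)_{i\bar k})>0$, put
\[\cN(\Psi)=\ddot\Psi-g_\Psi^{i\bar k}\dot\Psi_i\dot\Psi_{\bar k},\qquad Y_\Psi^i=-\tfrac12g_\Psi^{i\bar k}\dot\Psi_{\bar k}.\]
\end{notation}

Completing the square, we get for any holomorphic curve $z(\tau)$
\begin{equation}\label{eq:square}
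\triangle\big[(\rho+\Psi)(t,z(\tau))\big]=\cN(\Psi)+4|z'-Y_\Psi|^2_{g_\Psi}.
\end{equation}

Let $\Phi$ be a $C^4$ geodesic and $Y=Y_\Phi$. We recall the Monge--Amp\`ere foliation \cite{Se,D1,D2}, which is defined where $\omega_t>0$. There $\cN(\Phi)=0$, and the real vector fields
\[D_1=\partial_t+Y^i\partial_i+\overline{Y^i}\partial_{\bar i},\qquad D_2=\I(Y^i\partial_i-\overline{Y^i}\partial_{\bar i})\]
commute. Let $(t,F_t(x))$ be the trajectory of $D_1$ starting at $(0,x)$. Put $H=\dot\Phi(0,\cdot)$ and $X=D_2|_{t=0}$, and let $\sigma_\theta$ be the flow of $X$. Then
\begin{equation}\label{eq:moser}
\iota_X\omega_0=\tfrac12dH,\qquad F_t^*\omega_t=\omega_0,\qquad\dot\Phi(t,F_t(x))=H(x).
\end{equation}
The {\bf leaf} $z_x(\tau)=F_t(\sigma_\theta x)$ is holomorphic, with $z_x'=Y$. Its derivatives in $x$ are the {\bf Jacobi fields}. If $dH(p)=0$, then $D_2$ vanishes along the trajectory of $p$. So $F_t(p)=p$, and $p$ is a critical point of each $\dot\Phi(t,\cdot)$. For a non-degenerate geodesic it is thus a critical point of $\varphi$ (compare \cite{Da}).

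The operator $L=D_1^2+D_2^2$ restricts to $\triangle$ on the leaves. By (\ref{eq:square}), $\rho+\Phi$ is harmonic on leaves, so $L\Phi=-4|Y|^2_{\omega_0}$. For $w=\Phi-\Psi$, (\ref{eq:square}) and the definition of $Y_\Psi$ give
\begin{equation}\label{eq:diff}
Lw=-\cN(\Psi)-4|Y-Y_\Psi|^2_{g_\Psi},\qquad Y_\Psi^i-Y^i=\tfrac12g_\Psi^{i\bar k}(D_1-\I D_2)w_{\bar k}.
\end{equation}

\subsection{Non-degeneracy}
\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
Let $O\subset[0,1]\times V$ be the open set where $\omega_t>0$. It contains $\{t\leq\delta\}$ and $\{t\geq1-\delta\}$ for some $\delta>0$. On $O$ put $\ell=\log(\omega_t^n/\omega_0^n)$.

We first recall a curvature computation that goes back to Bedford--Burns \cite{BB} and Burns \cite{Bu}; see also \cite{CT}. Suppose a leaf $z_x$ is defined on a substrip $\sS'=\{0\leq t<t_*\}$. In a unitary frame of $T_xV$ and a chart near $z_x(\tau)$, write its Jacobi fields as $v\mapsto\alpha v+\beta\bar v$, with matrices $\alpha,\beta$ holomorphic in $\tau$. This map is symplectic from $\omega_0$ to $\omega_t$. Hence $\alpha$ is invertible, $\mu=\alpha^{-1}\beta$ is symmetric with $\|\mu\|<1$, and
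\[\det g_\Phi\cdot|\det\alpha|^2\det(I-\mu\bar\mu)=1.\]
The matrix $\mu$ does not depend on the chart, so it is a holomorphic map from $\sS'$ to the Siegel disc. The invariant metric of that domain has potential $-\log\det(I-\mu\bar\mu)$, and its holomorphic sectional curvature is bounded above by a negative constant. The Schwarz lemma gives, on the leaf,
\begin{equation}\label{eq:schwarz}
0\leq\triangle\ell-4\operatorname{Ric}(\omega_0)(z_x',\overline{z_x'})\leq C_n\dist(\tau,\partial\sS')^{-2}.
\end{equation}

Let $V'$ be the open set of those $x$ whose $D_1$-trajectory exists in $O$ for all $t\in[0,1]$. Every critical point $p$ of $H$ lies in $V'$. Indeed, as long as $(t,p)\in O$, the leaf is constant and $\ell(t,p)$ is convex by (\ref{eq:schwarz}). So $\ell(t,p)$ cannot tend to $-\infty$.

Next suppose that $\{H\leq c\}\subset V'$. This set is compact and $\sigma$-invariant, so its leaves are defined on $\sS$ and $\ell$ is bounded on them. By (\ref{eq:schwarz}), for constants $C_1,C_2$ independent of $c$, the function $\ell+C_1\Phi-C_2t^2$ is superharmonic on these leaves for $\delta\leq t\leq1-\delta$. The minimum principle gives $\ell\geq-C_3$ on them, with $C_3$ independent of $c$. Thus the trajectories from $\{H\leq c\}$ stay in the fixed compact set $\{\ell\geq-C_3\}\subset O$.

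If $V'\neq V$, let $x$ minimize $H$ on $V\setminus V'$. Since $dH(x)\neq0$, there are $x_j\to x$ with $H(x_j)<H(x)$. Their trajectories stay in that compact set, so $x\in V'$, a contradiction. Hence $V'=V$. Each $F_t$ is then a local diffeomorphism of $V$ into itself, so it is onto, and $O=[0,1]\times V$.
\end{proof}

\subsection{Compactness}
From now on $\varphi\in\cR_4$, so all leaves are defined on $\sS$. Where a leaf lies in a chart, we lift it as in \cite{Se,D2} to the holomorphic map
\[f_x=(z_x,\xi_x),\qquad\xi_x(\tau)=\partial(\rho+\Phi)(t,z_x(\tau))\in\EC^n.\]
It satisfies $E(f_x)=0$ on $\partial\sS$, where $E$ stands for
\[E_0=\xi-\partial\rho(z)\ \text{ on }t=0,\qquad E_1=\xi-\partial(\rho+\varphi)(z)\ \text{ on }t=1.\]
The columns of $M_x=D_xf_x$ span, over $\ER$, the tangent space of the graph of $\partial(\rho+\Phi)(t,\cdot)$. This graph is totally real since $\omega_t>0$. So $M_x$ is a holomorphic map into $GL(2n,\EC)$, and
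\begin{equation}\label{eq:frame}
\ker dE(f_x)=M_x\ER^{2n}\ \text{ on }\partial\sS,\qquad M_x(\tau+\I s)=M_{\sigma_sx}(\tau)\,d\sigma_s(x).
\end{equation}

We will use boundary regularity in the following form \cite[Appendix B.4]{MS}. Suppose holomorphic maps on a half disc are bounded in $C^1$, and send the diameter into maximal totally real submanifolds that converge smoothly. Then they are smooth up to the diameter, and bounded in every $C^m$ on smaller half discs. This applies to $f_x$ and the submanifolds $\{E_0=0\}$, $\{E_1=0\}$. It also applies to $f_x$ paired with a column of $M_x$, and the tangent bundles of these submanifolds.

\begin{lemma}\label{lem:compact}
If $\varphi_j\in\cR_4$ converge in $\HH$, the leaves of their geodesics $\Phi_j$ are uniformly Lipschitz. Where they stay in a compact part of a chart, their lifts are locally bounded in every $C^m$.
\end{lemma}

\begin{proof}
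We use Brody's rescaling argument \cite{Br}. At $t=0,1$, the identity $4|Y_j|^2_{\omega_t}=\ddot\Phi_j$ bounds $Y_j$. Suppose $\max|Y_j|_{\omega_0}\to\infty$. Rescale a leaf around a maximum point, so that it becomes $1$-Lipschitz with speed $1$ at that point. A subsequence converges to a holomorphic map $z$ on $\EC$ or on a half plane.

In the first case $z$ is not constant. The restrictions of $\Phi_j$ to the rescaled leaves subconverge to a bounded function on $\EC$ with Laplacian $-4|z'|^2_{\omega_0}$. This is impossible, as bounded superharmonic functions on $\EC$ are constant.

In the second case $z$ is constant on the boundary, hence constant. So on any fixed half disc the rescaled leaves eventually lie in one chart. Their derivatives are bounded holomorphic functions tending to $0$ on the diameter. By the two constants theorem they tend to $0$ at the marked point, a contradiction.

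The $C^{1,1}$ bound now makes the lifts uniformly Lipschitz, and boundary regularity gives the rest.
\end{proof}

\section{Derivatives of a Geodesic along a Closed Leaf}\label{sec:jets}
Let $N\geq2$ and $\varphi\in\cR_{N+4}$, and let $\gamma$ be a fixed point or a periodic orbit of $\sigma$. We call
\[A=\bigcup_{0\leq t\leq1}\{t\}\times A_t,\qquad A_t=F_t(\gamma),\]
a {\bf closed leaf}. It is a smooth segment or annulus. We always assume that the sets $A_t$ lie in one chart.

\subsection{Equations for the Taylor Coefficients}
Near $A$, use as fibre coordinate the vector $y$ in the Euclidean normal space of $A_t\subset\EC^n$. Expand
\[\Phi=P_0+P_1+\dots+P_N+O(|y|^{N+1}),\]
where $P_d$ is homogeneous of degree $d$ in $y$, with coefficients depending on the point of $A$.

The terms $P_0,P_1,P_2$ are smooth by boundary regularity. Indeed, $\rho+P_0$ is harmonic on the leaf, the first spatial derivatives of $\rho+\Phi$ are given by $\xi_x$, and the second ones by $D_x\xi_x\circ(D_xz_x)^{-1}$.

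The fields $D_1,D_2$ are tangent to $A$, so they preserve the order of vanishing along $A$. Hence $L$ induces an operator $L_d$ on homogeneous terms of degree $d$, by
\[LP=L_dP+O(|y|^{d+1}).\]
It is a second order elliptic system on $A$, with scalar principal part $\partial_t^2$ or $\triangle$. Its coefficients depend only on the $1$-jet of $Y$ along $A$.

Apply (\ref{eq:diff}) to $\Psi=P_0+\dots+P_{d-1}$, where $3\leq d\leq N+1$. We get $Y-Y_\Psi=O(|y|^{d-1})$, and $2d-2\geq d+1$. Therefore
\begin{gather}
L_dP_d=-\big[\cN(P_0+\dots+P_{d-1})\big]_{\text{degree }d},\qquad3\leq d\leq N,\label{eq:Pd}\\
\cN(P_0+\dots+P_N)=O(|y|^{N+1}).\label{eq:approx}
\end{gather}
The case $d=3$ also shows that $Y$ and $Y_{P_0+P_1+P_2}$ have the same $1$-jet along $A$. So every $L_d$ is determined by $P_0,P_1,P_2$ and has smooth coefficients. By (\ref{eq:Pd}) and elliptic regularity, all the $P_d$ are smooth.

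We say that $A$ is {\bf non-resonant up to order $N$} if, for $3\leq d\leq N$, the only solution of $L_dP=0$ that vanishes over $\partial A$ is $P=0$.

\begin{lemma}\label{lem:nonres}
$A$ is non-resonant up to order $N$ in each of the following cases:

(1) $\|d\sigma_\theta\|\leq Ce^{\lambda|\theta|}$ on $\gamma$, with $N\lambda<\pi$;

(2) $n=1$, $\gamma$ is a saddle at which $dX$ has eigenvalues $\pm\lambda$, and $d\lambda\notin\pi\EZ$ for $1\leq d\leq N$.
\end{lemma}

\begin{proof}
Let $P$ be such a solution, $x\in\gamma$ and $v\in T_xV$. The function
\[h_v(\tau)=\lim_{s\to0}s^{-d}P(t,z_{x+sv}(\tau))\]
is the value of $P$ on the normal part of a Jacobi field. It is harmonic on $\sS$ and vanishes on $\partial\sS$. It suffices to show that every $h_v$ is zero. In case (1), $h_v=O(e^{d\lambda|\theta|})$, and the Phragm\'en--Lindel\"of principle applies. In case (2), write $v=(v_+,v_-)$ in an eigenbasis. The coefficient of $v_+^av_-^b$ in $h_v$ has the form $c(t)e^{(a-b)\lambda\theta}$. Then $\ddot c+(a-b)^2\lambda^2c=0$ and $c(0)=c(1)=0$, so $c=0$.
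\end{proof}

\subsection{The Obstruction}
For a function $w$ on a half strip $\{\theta\leq\theta_0\}$, put $m[w](\theta)=\int_0^1w\sin\pi t\,dt$. Integration by parts gives
\begin{equation}\label{eq:m}
m[w]''-\pi^2m[w]=m[\triangle w]-\pi\big(w|_{t=0}+w|_{t=1}\big).
\end{equation}
We also need the following fact about continuous functions $m$ on $(-\infty,\theta_0]$:
\begin{equation}\label{eq:hopf}
m''\leq\pi^2m\ \text{ weakly, and }\ m=o(e^{\pi\theta})\text{ as }\theta\to-\infty\quad\Longrightarrow\quad m\leq0.
\end{equation}
It holds because $e^{-\pi\theta}m$ is a concave function of $e^{-2\pi\theta}$ that tends to $0$ at infinity.

We can now state the conclusion of this section.

\begin{proposition}\label{prop:obstruction}
Let $\varphi\in\cR_{N+4}$ have a closed leaf $A$ that is non-resonant up to order $N$, and let $\nu>\pi/(N+1)$. Let $\psi\geq0$ be a smooth function which vanishes exactly on $A_1$, to infinite order, and with $\varphi+\psi\in\HH$. Then there is no sequence $\varphi_j\in\cR_{N+4}$ tending to $\varphi+\psi$ whose geodesics $\Phi_j$ have both of the following properties.

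(a) They have closed leaves $A^j$ converging smoothly to $A$, and their Taylor terms $P^j_d$ converge smoothly to $P_d$ for $d\leq2$.

(b) They have leaves $z_j$ with
\[\dist(z_j(\tau),A^j_t)\leq Ce^{\nu\theta}\qquad(\theta\leq0),\]
where $C$ is independent of $j$. These leaves converge locally uniformly to a map $z$ with $z(1+\I\theta)\notin A_1$ for some $\theta\leq0$.
\end{proposition}

\begin{proof}
Suppose such a sequence exists. Identify $A^j$ and its normal bundle with those of $A$, by maps converging smoothly to the identity. By (a), $L^j_d\to L_d$. Since $\psi$ is flat on $A_1$, the boundary values of $P^j_d$ converge smoothly to those of $P_d$. By non-resonance, the Schauder estimates for the Dirichlet problem of $L_d$ hold without a zeroth order term. They therefore hold uniformly for $L^j_d$ when $j$ is large. Induction in (\ref{eq:Pd}) gives
\[\Psi_j:=P^j_0+\dots+P^j_N\longrightarrow\Psi:=P_0+\dots+P_N\]
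smoothly on a fixed neighborhood of $A$. In particular (\ref{eq:approx}) holds for $\Psi_j$ with a uniform constant.

Put $\beta=(N+1)\nu>\pi$, and $w_j=(\Phi_j-\Psi_j)(t,z_j(\tau))$. By (b), $w_j$ is defined on a half strip $\{\theta\leq\theta_0\}$ independent of $j$. By (\ref{eq:diff}) and (\ref{eq:approx}), $\triangle w_j\leq Ce^{\beta\theta}$. On $t=0,1$, the function $\Phi_j-\Psi_j$ is a Taylor remainder of the boundary data, so $|w_j|\leq Ce^{\beta\theta}$ there. Thus (\ref{eq:m}) gives
\[m[w_j]''-\pi^2m[w_j]\leq C_1e^{\beta\theta},\]
with $C_1$ independent of $j$. Because $\Phi_j$ is $C^{N+1}$, we also have $w_j=O(e^{\beta\theta})$, with a constant that may depend on $j$. Applying (\ref{eq:hopf}) to $m[w_j]-C_1e^{\beta\theta}/(\beta^2-\pi^2)$ removes this dependence:
\begin{equation}\label{eq:upper}
m[w_j]\leq\frac{C_1}{\beta^2-\pi^2}\,e^{\beta\theta}.
\end{equation}

Let $\widetilde\Phi$ be the geodesic to $\varphi+\psi$. Then $\Phi_j\to\widetilde\Phi$ uniformly, and $\widetilde\Phi\geq\Phi$. Put $w=(\widetilde\Phi-\Phi)(t,z(\tau))\geq0$. From (\ref{eq:upper}) and $\Phi-\Psi=O(|y|^{N+1})$ we get $m[w]=O(e^{\beta\theta})$.

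By (\ref{eq:diff}), $\Phi_j-\Phi$ is superharmonic on $z_j$. Apply (\ref{eq:m}) to it and pass to the limit. As the boundary values of $w$ are non-negative, we obtain $m[w]''\leq\pi^2m[w]$ for $\theta<0$. Now (\ref{eq:hopf}) gives $m[w]\leq0$, so $w=0$ for $\theta\leq0$. But $w(1+\I\theta)=\psi(z(1+\I\theta))$ is positive for some $\theta\leq0$, by (b).
\end{proof}

\section{Regularity where the Flow Grows Slowly}\label{sec:reg}
We work in a scale of exponentially weighted spaces, as is customary for center manifolds \cite{VG}.

\begin{notation}
For a function on $\sS$ or on $\partial\sS$, and $a\geq0$, put
\[\|g\|_a=\sup_{s\in\ER}e^{-a|s|}\,|g|_{C^{1,1/2}(\{|\theta-s|\leq1\})}.\]
A {\bf boundary operator} is a map $Bg=g_\xi-S(\tau)g_z$ on $\partial\sS$, where $g=(g_z,g_\xi)\in\EC^{2n}$ and $S(\tau)$ is real linear. An example is $B_x=dE(f_x)$.
\end{notation}

\begin{lemma}\label{lem:linear}
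Let $0<a\leq1$ and $0\leq\epsilon\leq1$. Let $M:\sS\to GL(2n,\EC)$ be holomorphic, and let $B$ be a boundary operator with $\ker B=M\ER^{2n}$ and $\|M\|_\epsilon+\|M^{-1}\|_\epsilon+|S(0)|\leq C_0$. Then every holomorphic $g$ with $\|g\|_1<\infty$ satisfies
\[\|g\|_{a+2\epsilon}\leq C(n,a,\epsilon,C_0)\big(\|Bg\|_a+|g_z(0)|\big).\]
\end{lemma}

\begin{proof}
Put $h=M^{-1}g$. On $\partial\sS$ we have $g-(0,Bg)\in\ker B$, so $\im h=\im M^{-1}(0,Bg)$. As $h=O(e^{2|\theta|})$, the function $\im h$ is the Poisson integral of its boundary values. The Poisson kernel of $\sS$ decays like $e^{-\pi|\theta|}$. Together with Schauder estimates, this gives $\|\im h\|_{a+\epsilon}\leq C\|Bg\|_a$. The Cauchy--Riemann equations then bound $h'$. Integrating from $0$, where $|h(0)|\leq C(|Bg(0)|+|g_z(0)|)$, bounds $\|h\|_{a+\epsilon}$. Finally multiply by $M$.
\end{proof}

Differentiating $E(f_x)=0$ in $x$, $m$ times, gives $B_xD^mf_x=R_m(x)$. Here $R_1=0$, and $R_m$ is a sum of terms $d^iE(f_x)(D^{m_1}f_x,\dots,D^{m_i}f_x)$ with $i\geq2$ and $m_1+\dots+m_i=m$. Hence
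\begin{equation}\label{eq:induct}
B_x(D^mf_y-D^mf_x)=R_m(y)-R_m(x)-(B_y-B_x)D^mf_y.
\end{equation}
Since $z_x(0)=x$, the $z$-component of $D^mf_y-D^mf_x$ vanishes at $\tau=0$ for $m\geq1$. Derivatives in $t$ are expressed through derivatives in $x$ by
\begin{equation}\label{eq:tx}
X(x)=\partial_\theta z_x(0),\qquad\partial_tF_t=-\I dF_t(X).
\end{equation}

\subsection{Estimates near a Minimum}
Let $\varphi_*\in\HH$ attain its minimum only at $p$. Take a chart centered at $p$ with $\rho=|z|^2+O(|z|^3)$, and write $\BB_r=\{|z|<r\}$. A {\bf quadratic geodesic} is a path $q(t,\cdot)$, $0\leq t\leq1$, of strictly plurisubharmonic real quadratic forms on $\EC^n$ with $\ddot q=q^{i\bar k}\dot q_i\dot q_{\bar k}$. Its leaves are given by linear flows.

\begin{proposition}\label{prop:min}
Suppose $|z|^2$ is joined to the quadratic part of $\rho+\varphi_*$ by a quadratic geodesic $q$ with $\dot q(0,\cdot)$ positive definite. Given $k\geq3$, there are $r,C>0$ and an open neighborhood $\cU$ of $\varphi_*$ such that, for $\varphi\in\cU\cap\cR_{k+5}$:

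(1) $z_x\to p$ uniformly on $\sS$ as $x\to p$ and $\varphi\to\varphi_*$;

(2) $|z_x(\tau)-z_y(\tau)|\leq Ce^{|\theta|/4}|x-y|$ for $x,y\in\BB_r$, and $F_t^{-1}$ is $C$-Lipschitz on $V$;

(3) on $[0,1]\times\BB_r$ we have $|\Phi|_{k+1}\leq C$ and $\omega_t\geq\omega_0/C$.

\noindent Consequently $\varphi\mapsto\Phi$ is a bounded continuous map from $\cU\cap\overline{\cR_{k+5}}$ to $C^k([0,1]\times\BB_r)$, and $\omega_t\geq\omega_0/C$ there for all these $\varphi$.
\end{proposition}

\begin{proof}
Convexity in $t$ and (\ref{eq:moser}) give
\[\varphi(z_x(1+\I\theta))\leq\dot\Phi(1,z_x(1+\I\theta))=H(x)\leq\varphi(x).\]
Let $x\to p$ and $\varphi\to\varphi_*$. Any limit of $\theta$-translates of the leaves $z_x$ then equals $p$ on $t=1$, hence everywhere. With Lemma \ref{lem:compact} this proves (1). The boundary values of $\xi_x$ tend to $0$ as well. So $\|f_x\|_0\to0$, by the maximum principle and Lemma \ref{lem:compact}.

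Let $B_*=dE(0)$, formed with $\varphi_*$. It is the boundary operator of the constant leaf of $q$ at $0$. The flow of $\dot q(0,\cdot)$ is bounded, so by (\ref{eq:frame}) Lemma \ref{lem:linear} applies to $B_*$ with $\epsilon=0$. Put $a=1/(k+1)$. By absorption, whenever $\|B-B_*\|_0$ is small, $g$ is holomorphic and $\|g\|_{ma}<\infty$,
\begin{equation}\label{eq:pert}
\|g\|_{ma}\leq C\big(\|Bg\|_{ma}+|g_z(0)|\big),\qquad1\leq m\leq k+1.
\end{equation}
For $\varphi$ near $\varphi_*$ and $x,y$ in a small ball about $p$, this applies to $B_x$. It also applies to the operator $\int_0^1dE(sf_x+(1-s)f_y)\,ds$, which annihilates the bounded function $f_x-f_y$. We get $\|f_x-f_y\|_a\leq C|x-y|$. This is the first half of (2), and it gives $\|Df_x\|_a\leq C$.

Suppose $\|D^if_x\|_{ia}\leq C$ for all $i\leq m$, where $m\leq k$. Then the right side of (\ref{eq:induct}) has $\|\cdot\|_{(m+1)a}$ norm at most $C|x-y|$. So (\ref{eq:pert}) yields $\|D^{m+1}f_x\|_{(m+1)a}\leq C$. By induction, (\ref{eq:tx}) and (\ref{eq:moser}), both $H$ and $(t,x)\mapsto F_t(x)$ are bounded in $C^{k+1}$ for $x$ in that ball.

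Now use $F_t^*\omega_t=\omega_0$. The global bound $\omega_t\leq C\omega_0$ shows that $F_t^{-1}$ is uniformly Lipschitz. With (1), it follows that $F_t^{-1}(\BB_r)$ lies in our ball if $r$ and $\cU$ are small. The bound on $dF_t$ gives $\omega_t\geq\omega_0/C$ on $\BB_r$, and $\dot\Phi=H\circ F_t^{-1}$ gives the rest of (3). The last assertion follows from (3), the continuity of $\varphi\mapsto\Phi$ in $C^0$, and the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Smoothness on the Sphere}
\begin{proposition}\label{prop:sphere}
Let $V=\CP$ and $\varphi\in\cR_4$. If $H$ is a Morse function with exactly two critical points, then $\Phi$ is smooth.
\end{proposition}

\begin{proof}
Each point is an elliptic fixed point or is periodic. In the second case the monodromy preserves $X$ and the area, so it is unipotent. Thus, given $\epsilon>0$, each $x$ has a time $T\geq1$ such that $\|d\sigma_T\|<e^{\epsilon T}$ near $x$, and likewise for negative times. A finite cover and the chain rule give
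\begin{equation}\label{eq:subexp}
\|d\sigma_\theta\|\leq C_\epsilon e^{\epsilon|\theta|}\quad\text{on }V,\text{ for every }\epsilon>0.
\end{equation}

Let $p$ be either critical point, and let $x$ vary in a small ball whose closure misses $p$. Since $F_t(p)=p$, the leaves $z_x$ stay in a compact subset of the chart $V\setminus\{p\}\cong\EC$. Both $f_x(\tau)$ and $\partial_\tau f_x(\tau)$ are $C^2$ in $(x,\tau)$. By (\ref{eq:frame}) and (\ref{eq:subexp}), $M_x$ and $M_x^{-1}$ are bounded in every norm $\|\cdot\|_\epsilon$, $\epsilon>0$. Continuity on compact parts of $\sS$, together with bounds in all these norms, implies continuity in each of them. So $x\mapsto f_x$ is $C^1$ for every norm $\|\cdot\|_a$, $a>0$.

Suppose it is $C^m$ for all these norms. Then $B_x$ and $R_m(x)$ are $C^1$ for all of them. In (\ref{eq:induct}) take $y=x+sv$ and divide by $s$. As $s\to0$, the right side converges in every norm, locally uniformly in $x$. By Lemma \ref{lem:linear}, with $a$ and $\epsilon$ arbitrarily small, so does $(D^mf_{x+sv}-D^mf_x)/s$. Hence $x\mapsto f_x$ is $C^{m+1}$ for every norm.

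It follows from (\ref{eq:tx}) and (\ref{eq:moser}) that $H$ and $F$ are smooth. So is $\dot\Phi=H\circ F_t^{-1}$, and therefore $\Phi$.
\end{proof}

\section{Construction}\label{sec:constr}
Assuming that $\cZ$ contains a non-empty open set $U$, we construct a sequence forbidden by Proposition \ref{prop:obstruction}. Note that every $\cR_k$ is then dense in $U$.

\subsection{Dimension One}
By Lemma \ref{lem:app}, if $n=1$ and $\varphi\in\cR_4$ is a Morse function, then so is $H$, and each saddle of $H$ is a saddle of $\varphi$.

\begin{proposition}\label{prop:one}
Let $n=1$, and let $U\subset\HH$ be a non-empty open set of Morse functions. If $H$ has a saddle for every $\varphi\in U\cap\cR_4$, then $U\not\subset\cZ$.
\end{proposition}

\begin{proof}
Suppose $U\subset\cZ$. After shrinking $U$, the saddles of $\varphi\in U$ are finitely many points $p_i(\varphi)$ depending continuously on $\varphi$. Let $\cR_{k,i}$ be the set of $\varphi\in U\cap\cR_k$ for which $p_i(\varphi)$ is a saddle of $H$. The finitely many closed sets $\bigcap_k\overline{\cR_{k,i}}$ cover $U$, so one of them has an interior point in $U$. Fix that $i$, write $p=p_i$, and shrink $U$ so that every $\cR_{k,i}$ is dense in it.

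\medskip\noindent{\bf Step 1: uniform decay of an unstable leaf.} This is the isoperimetric argument familiar from Floer theory; see \cite{RS}. Fix $\varphi_*\in U\cap\cR_{4,i}$. Let $\pm\lambda_*$ be the eigenvalues of $dX$ at its saddle; $0<\lambda_*<\pi/2$ by Lemma \ref{lem:app}. In an eigenbasis, (\ref{eq:frame}) shows that the frame of the constant leaf is
\[M(\tau)=M(0)\operatorname{diag}(e^{-\I\lambda_*\tau},e^{\I\lambda_*\tau}).\]
Use the columns of $M(0)$ as a unitary basis of $\EC^2$. The kernels of $dE_0$ and $dE_1$ at the constant leaf become
\[\Lambda_0=\ER^2,\qquad\Lambda_1=e^{-\I\lambda_*}\ER\times e^{\I\lambda_*}\ER.\]
These are transverse Lagrangian planes for the standard K\"ahler form $\omega_{\rm st}$. In particular the differential $J$ of $(E_0,E_1)$ there is invertible.

Let $\varphi\in\cR_{4,i}$ be close to $\varphi_*$. Take a non-constant leaf $z$ that tends to $p(\varphi)$ as $\theta\to-\infty$, with lift $f$. Suppose $|z-p(\varphi)|\leq\delta$ for $\theta\leq\theta_1$. By the $C^{1,1}$ bound, $f$ is then within $C\delta$ of the lift of the constant leaf. Put
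\[v=J^{-1}\big(E_0(f),E_1(f)\big),\]
where $E_1$ is formed with $\varphi$. Then $v\in\Lambda_0$ on $t=0$ and $v\in\Lambda_1$ on $t=1$, and $v\to0$ as $\theta\to-\infty$. If $\delta$ is small and $\varphi$ is close to $\varphi_*$, the map $J^{-1}(E_0,E_1)$ has differential close to the identity. So $v^*\omega_{\rm st}$ is comparable to $|dv|^2dt\wedge d\theta$, and $|z-p(\varphi)|\leq C|v|$.

Let $e(\theta)$ be the integral of $v^*\omega_{\rm st}$ over the part of $\sS$ below height $\theta$. Transversality gives $\sup_t|v|^2\leq C\int_0^1|\partial_tv|^2dt\leq Ce'$. The radial primitive of $\omega_{\rm st}$ vanishes on $\Lambda_0$ and $\Lambda_1$, so Stokes' theorem gives
\[e\leq C\int_0^1|v|\,|\partial_tv|\,dt\leq Ce'.\]
Also $e'\leq C$ by Lemma \ref{lem:compact}. Hence $e(\theta)\leq Ce^{(\theta-\theta_1)/C}$ for $\theta\leq\theta_1$. All these constants are uniform for $\varphi$ near $\varphi_*$.

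Since $e>0$, we cannot let $\theta_1\to+\infty$. So the leaf leaves the $\delta$-ball, and we translate it so that it first reaches distance $\delta$ at $\theta=0$. The function $\sup_t|v|$ is bounded and uniformly Lipschitz in $\theta$, and its square has integral at most $Ce(\theta)$ over $[\theta-1,\theta]$. Therefore $\sup_t|v|^3\leq Ce(\theta)$. After shrinking $U$ around $\varphi_*$, we thus have $\nu,C>0$ such that every $\varphi\in U\cap\cR_{4,i}$ has a leaf with
\begin{equation}\label{eq:decay}
|z(\tau)-p(\varphi)|\leq Ce^{\nu\theta}\quad(\theta\leq0),\qquad\max_t|z(t)-p(\varphi)|=\delta.
\end{equation}

\medskip\noindent{\bf Step 2: the contradiction.} Choose $N\geq2$ with $(N+1)\nu>\pi$. By (\ref{eq:cos}), the condition in Lemma \ref{lem:nonres}(2) holds as soon as a certain function of the $2$-jet of $\varphi$ at $p(\varphi)$ avoids finitely many values. This is an open dense condition, so some $\varphi\in U\cap\cR_{N+4,i}$ satisfies it.

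Take $\psi$ as in Proposition \ref{prop:obstruction}, so small that $\varphi+\psi\in U$ and $p(\varphi+\psi)=p(\varphi)$. Take $\varphi_j\in\cR_{N+4,i}$ tending to $\varphi+\psi$. For the closed leaves $[0,1]\times\{p(\varphi_j)\}$ we have $P_0^j=t\varphi_j(p(\varphi_j))$ and $P_1^j=0$, and $P_2^j\to P_2$ by Lemma \ref{lem:app}. This is (a). By Lemma \ref{lem:compact}, a subsequence of the leaves (\ref{eq:decay}) converges. The limit is not constant, so it is not identically $p(\varphi)$ on $\{t=1,\ \theta\leq0\}$. This is (b), and Proposition \ref{prop:obstruction} is contradicted.
\end{proof}

\subsection{Higher Dimensions}
In higher dimensions all fixed points of the flow may be elliptic. We create a hyperbolic periodic orbit near the minimum instead.

\begin{proposition}\label{prop:high}
If $n\geq2$, then $\cZ$ contains no non-empty open set.
\end{proposition}

\begin{proof}
Suppose it contains such a set $U$. For some $l\geq4$ we can find $\varphi^0\in\cR_{l+4}$ and $\eta>0$ such that $\{|\varphi-\varphi^0|_l<\eta\}\subset U$, and $\varphi^0$ has a unique minimum point $p$, which is non-degenerate. Adding a constant to all potentials, we assume $\varphi^0(p)=0$. We take $\eta$ so small that every function in this ball with zero $1$-jet at $p$ also has its unique minimum at $p$. For each such function,
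\begin{equation}\label{eq:sandwich}
0\leq\Phi\leq t\varphi.
\end{equation}
So $p$ is a minimum of the initial velocity $H^0$ of the geodesic to $\varphi^0$. It is non-degenerate, because $H^0\circ F_1^{-1}\geq\varphi^0$.

\medskip\noindent{\bf Step 1: jets at $p$.} Call $\Psi=P_2+\dots+P_K$, with $P_d(t,z)$ homogeneous of degree $d$ in $z$, a {\bf formal geodesic} if $\Psi(0,\cdot)=0$, $g_\Psi(t,0)>0$ and $\cN(\Psi)=O(|z|^{K+1})$. In degree $2$ the equation says that $q=|z|^2+P_2$ is a quadratic geodesic. In degree $d\geq3$ it is, as in \cite{Hu}, a linear second order ODE for $P_d$, with a right side determined by the lower terms. Its homogeneous part is the linearized equation at $q$, which expresses harmonicity on the leaves of $q$.

Let $h$ have zero $1$-jet at $p$, and quadratic part close to that of $H^0$. Solving these ODEs with $\dot\Psi(0,\cdot)$ equal to the $K$-jet of $h$, we obtain a formal geodesic on $[0,1]$. Put $\cT_K(h)=\Psi(1,\cdot)$. This polynomial depends continuously on the $K$-jet of $h$. For $K\geq l$ its $l$-jet is $\cT_l(h)$, and $\cT_l(H^0)$ is the $l$-jet of $\varphi^0$.

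A formal geodesic with $\dot P_2(0,\cdot)\geq0$ is determined, among those with this property, by its value at $t=1$. To see this, take two of them, with quadratic geodesics $q$ and $\tilde q$. A non-negative quadratic Hamiltonian has imaginary spectrum, so all their leaves grow at most polynomially. By (\ref{eq:diff}), $q-\tilde q$ is superharmonic on the leaves of $q$ and subharmonic on those of $\tilde q$. It vanishes on the boundary, so $q=\tilde q$ by Phragm\'en--Lindel\"of. The lowest order difference of the higher terms is then harmonic on the leaves of $q$, and it vanishes for the same reason.

\medskip\noindent{\bf Step 2: a model Hamiltonian.} We use smooth symplectic coordinates $\zeta_i=\sqrt{2I_i}\,e^{\I\vartheta_i}$ centered at $p$. They are normalized so that the flow of a function $h$ is $d\vartheta/d\theta=\partial h/\partial I$, $dI/d\theta=-\partial h/\partial\vartheta$. In suitable such coordinates the quadratic part of $H^0$ is $\sum\alpha_iI_i$, with all $\alpha_i>0$.

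Perturb the $\alpha_i$ slightly, so that all integer relations among them are multiples of $\mathbf m\cdot\alpha=0$, where
\[\mathbf m=(m_1,-m_2,0,\dots,0),\qquad m_1,m_2>0\text{ are coprime},\qquad s:=m_1+m_2>l.\]
There is no resonance of order $\leq l$. By Birkhoff's normal form theorem \cite[Chapter 1]{HZ}, in new symplectic coordinates the perturbed $l$-jet is a polynomial $Q(I)$ with $\nabla Q(0)=\alpha$. Perturbing $Q$ slightly, we arrange that $b=\mathbf m^TQ''(0)\mathbf m\neq0$. For $\epsilon\geq0$, put $I^\epsilon=(\epsilon^2/2,\epsilon^2/2,0,\dots,0)$ and
\[h_\epsilon=Q(I)+\big(\alpha-\nabla Q(I^\epsilon)\big)\cdot I-\frac b2\Big(\im\zeta_1^{m_1}\bar\zeta_2^{\,m_2}\Big)^2.\]
The $l$-jet of $h_0$ is as close as we like to that of $H^0$.

For $\epsilon>0$, the curve $\zeta=(\epsilon e^{\I\alpha_1\theta},\epsilon e^{\I\alpha_2\theta},0,\dots,0)$ is an orbit of $h_\epsilon$, of period $T=2\pi m_2/\alpha_1$. Linearize along it within its energy level. The variation of $I$ has the form $u\mathbf m$. If $\chi$ is the variation of $\mathbf m\cdot\vartheta$, then
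\[\frac{d\chi}{d\theta}=\big(\mathbf m^TQ''(I^\epsilon)\mathbf m\big)u,\qquad\frac{du}{d\theta}=b\,\epsilon^{2s}\chi.\]
The remaining coordinates rotate with frequencies $\alpha_3,\dots,\alpha_n$. So the multipliers of the Poincar\'e map are
\begin{equation}\label{eq:mult}
e^{\pm\lambda_\epsilon T}\quad\text{and}\quad e^{\pm\I\alpha_iT}\neq1\ \ (i\geq3),
\end{equation}
where $\lambda_\epsilon$ is continuous in $\epsilon$ and $\lambda_\epsilon\sim|b|\epsilon^s$ as $\epsilon\to0$.

\medskip\noindent{\bf Step 3: realizing the model.} Put $K=6ns+2s+2$. There is $\varphi_*$ with $|\varphi_*-\varphi^0|_l<\eta$ whose $K$-jet at $p$ is $\cT_K(h_0)$. Indeed, the required change of the $l$-jet is small, and terms of degree greater than $l$ become small in $C^l$ when cut off to a small ball. Using one fixed cutoff function, we then obtain $\varphi_\epsilon\to\varphi_*$ in $C^\infty$ with $K$-jets $\cT_K(h_\epsilon)$.

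Proposition \ref{prop:min} applies to $\varphi_*$; take $k=K+3$. For small $\epsilon$ we have $\varphi_\epsilon\in U\cap\cU\subset\overline{\cR_{k+5}}$. So its geodesic is non-degenerate and bounded in $C^k$ on $[0,1]\times\BB_r$, uniformly in $\epsilon$. By (\ref{eq:sandwich}), the $K$-jet of this geodesic at $p$ is a formal geodesic with $\dot P_2(0,\cdot)\geq0$. By Step 1, its initial velocity $H_\epsilon$ has the same $K$-jet as $h_\epsilon$.

Rescale $\zeta$ by $\epsilon$, and divide both Hamiltonians by $\epsilon^2$. On a fixed ball they now converge to $\alpha\cdot I$, and differ by $O(\epsilon^{K-1})$, in $C^3$. Consider their Poincar\'e maps $\Pi,\widetilde\Pi$ on $\{\vartheta_1=0\}$, at the energy of the model orbit and with return time near $T$. In the coordinates $\zeta_2,\dots,\zeta_n$ these maps are defined on a fixed domain, are bounded in $C^2$, and differ by $O(\epsilon^{K-1})$ in $C^1$.

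By (\ref{eq:mult}), $\|(I-d\Pi)^{-1}\|\leq C\epsilon^{-2s}$ at the fixed point of $\Pi$. Since $K-1>4s$, the contraction principle gives a fixed point of $\widetilde\Pi$ at distance $O(\epsilon^{K-1-2s})=O(\epsilon^{6ns+1})$. The two linearized maps and the two periods differ by the same order. The eigenvalues of two bounded matrices of size at most $2n$ can be matched to within a constant times the $2n$-th root of their distance \cite[Chapter VIII]{Bh}. So the multipliers differ by $o(\epsilon^{3s})$.

We have found a periodic orbit of $H_\epsilon$ whose Poincar\'e map does not have the eigenvalue $1$. Its largest Lyapunov exponent is $\lambda=\lambda_\epsilon+o(\epsilon^{3s})$, so $\pi/\lambda-\pi/\lambda_\epsilon\to0$. Fix a very small $\epsilon$ with $\pi/\lambda_\epsilon=N+\frac12$ for an integer $N$. Then
\begin{equation}\label{eq:window}
N<\pi/\lambda<N+1.
\end{equation}
By the continuity in Proposition \ref{prop:min}, these properties persist for some $\varphi\in U\cap\cU\cap\cR_{N+k+5}$ close to $\varphi_\epsilon$. Let $\gamma$ be its periodic orbit. By Proposition \ref{prop:min}(1), we may assume that the closed leaf $A$ lies in $[0,1]\times\BB_{r/2}$. By (\ref{eq:window}) and Lemma \ref{lem:nonres}(1), it is non-resonant up to order $N$.

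\medskip\noindent{\bf Step 4: the contradiction.} Take $\psi$ as in Proposition \ref{prop:obstruction}, with $\varphi+\psi\in U\cap\cU$. Let $\widetilde\Phi$ be the geodesic to $\varphi+\psi$; it is $C^k$ near $A$. On a leaf $z_x$ of $\Phi$, the function $\widetilde\Phi-\Phi$ is bounded, non-negative and subharmonic. Since $\psi$ is flat on $A_1$, Proposition \ref{prop:min}(2) shows that for $x\in\BB_r$ its boundary values are at most $C\dist(x,\gamma)^4\cosh\theta$. Comparing with the harmonic function $\cosh\theta\cos(t-\frac12)$, we get
\[0\leq(\widetilde\Phi-\Phi)(t,F_t(x))\leq C\dist(x,\gamma)^4.\]
So $\widetilde\Phi$ and $\Phi$ have the same $3$-jets along $A$. In particular $\gamma$ is an orbit for $\widetilde\Phi$, with the same leaf, Jacobi fields and multipliers.

Take $\varphi_j\in\cR_{N+k+5}$ tending to $\varphi+\psi$. Then $\Phi_j\to\widetilde\Phi$ in $C^k([0,1]\times\BB_r)$. As $1$ is not an eigenvalue of the Poincar\'e map, $\gamma$ continues to periodic orbits $\gamma_j\to\gamma$ of the same energy. Their periods, lifted leaves and frames converge, the last two locally in $C^1$. By boundary regularity this convergence is smooth. The description of $P_0,P_1,P_2$ in Section \ref{sec:jets} now gives (a).

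Choose $\nu$ with $\pi/(N+1)<\nu<\lambda$ which is not a Lyapunov exponent of $\gamma$. The Poincar\'e maps of $\gamma_j$ converge in $C^2$. Apply to them the Hadamard--Perron theorem \cite[Theorem 6.2.8]{KH}, for the splitting into exponents above and below $\nu$. It gives strong unstable manifolds of positive dimension, whose size and backward contraction rate are independent of $j$. So there are points $y_j\in\BB_r$ with
\[\dist(y_j,\gamma_j)\geq1/C,\qquad\dist(\sigma^j_\theta y_j,\gamma_j)\leq Ce^{\nu\theta}\quad(\theta\leq0),\]
whose backward orbits stay in $\BB_r$. By Proposition \ref{prop:min}(2) and Lemma \ref{lem:compact}, a subsequence of the leaves through $y_j$ satisfies (b). This contradicts Proposition \ref{prop:obstruction}.
\end{proof}

\subsection{Proofs of the Main Theorems}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\cZ$ is closed, we must show that its interior is empty. For $n\geq2$ this is Proposition \ref{prop:high}. For $n=1$ the genus is positive, so every Morse function on $V$ has a saddle. Morse functions are open and dense in $\HH$, and Proposition \ref{prop:one} applies to every non-empty open set of them.
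\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
By Theorem \ref{thm:CFH}, $\varphi\in\cR_4$ if $\varepsilon$ is small. We claim that $\varphi$ and $H$ then have the same critical points. One inclusion was noted in Section \ref{sec:leaves}. For the other, let $d\varphi(p)=0$, and let $v$ be $-\delta$ times the squared chordal distance to $p$. For a small $\delta$ independent of $p$, the function $v$ is $\omega_0$-subharmonic. For small $\varepsilon$ we have $v\leq\varphi-\varphi(p)$. Hence
\[v+t\varphi(p)\leq\Phi\leq t\varphi.\]
So $\ddot\Phi(t,p)=0$, and the geodesic equation gives $dH(p)=0$.

By Lemma \ref{lem:app}, if $\varphi$ is Morse, then $H$ is Morse with the same saddles. Now (1) is Proposition \ref{prop:sphere}. A Morse function on the sphere with more than two critical points has a saddle, so (2) follows from Proposition \ref{prop:one}. Both classes are open, non-empty, and preserved by multiplication by numbers in $(0,1)$.
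\end{proof}

\appendix
\section{Second Derivatives at a Critical Point in Dimension One}\label{app}
For diagonal Hessians, formula (\ref{eq:cos}) below is due to Hu \cite[Appendix A]{Hu}, who obtained it from the geometry of de Sitter space. We derive the general case directly.

Let $n=1$ and $\varphi\in\cR_4$, and let $p$ be a critical point of $H$. In a chart centered at $p$, write the quadratic part of $\rho+\Phi$ as $Z(t)|z|^2+\re(W(t)z^2)$. Here $Z>0$. Denote the boundary values by $Z_0,W_0,Z_1,W_1$.

\begin{lemma}\label{lem:app}
The eigenvalues $\pm\lambda$ of $dX(p)$, which are real or imaginary, satisfy $\lambda^2<\pi^2/4$ and
\begin{equation}\label{eq:cos}
\cos2\lambda=\frac{Z_0^2+Z_1^2-|W_1-W_0|^2}{2Z_0Z_1}.
\end{equation}
The Hessian determinants of $H$ and $\varphi$ at $p$ have the same sign, or both vanish. When $p$ is a saddle, $Z$ and $W$ are determined by their boundary values, and depend continuously on them in $C^\infty([0,1])$.
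\end{lemma}

\begin{proof}
The quadratic part of the geodesic equation is
\[Z\ddot Z=\dot Z^2+|\dot W|^2,\qquad Z\ddot W=2\dot Z\dot W.\]
So $\dot W=cZ^2$ for a constant $c\in\EC$, and $\kappa^2=(|\dot W|^2-\dot Z^2)/Z^2$ is a real constant. The linearization of $X$ at $p$ is $z\mapsto-\I(\dot Zz+\overline{\dot W}\bar z)/(2Z)$, taken at $t=0$. Its square is $\kappa^2/4$ times the identity, so we may take $\kappa=2\lambda$.

The positive function $v=1/Z$ satisfies $\ddot v=-\kappa^2v$ on $[0,1]$. Hence $\kappa^2<\pi^2$ and, with the usual limits when $\kappa=0$,
\[v=\frac{v_0\sin\kappa(1-t)+v_1\sin\kappa t}{\sin\kappa},\qquad W_1-W_0=c\int_0^1\frac{dt}{v^2}=\frac{c\sin\kappa}{\kappa v_0v_1}.\]
Moreover
\[|c|^2=\dot v^2+\kappa^2v^2=\frac{\kappa^2}{\sin^2\kappa}\big(v_0^2+v_1^2-2v_0v_1\cos\kappa\big).\]
Eliminating $c$ gives (\ref{eq:cos}).

The Hessian determinant of $\varphi$ at $p$ is a positive multiple of
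\[(Z_1-Z_0)^2-|W_1-W_0|^2=2Z_0Z_1(\cos\kappa-1).\]
This has the sign of $-\kappa^2$, and so does the Hessian determinant of $H$. At a saddle, (\ref{eq:cos}) determines $\kappa\in(0,\pi)$. The formulas above then determine $Z$, $c$ and $W$ continuously.
\end{proof}

\end{document}
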